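\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fa}{\mathfrak a}
\newcommand{\bu}{\mathbf U}
\newcommand{\uf}{\mathbf U_q^{fin}}
\newcommand{\vf}{V_q^{fin}}
\newcommand{\bc}{\mathbf C}
\newcommand{\bq}{\mathbf Q}
\newcommand{\bz}{\mathbf Z}
\newcommand{\bx}{\mathbf x}
\newcommand{\bh}{\mathbf h}
\newcommand{\ep}{\epsilon}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}
\title{On the decomposition of the Kirillov--Reshetikhin modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

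Let $\fg$ be a complex simple Lie algebra. To each multiple $m\lambda_i$ of a fundamental weight there corresponds an irreducible finite-dimensional module $V_q(i,m)$ of the quantum affine algebra $\bu_q(\hat\fg)$. Kirillov and Reshetikhin \cite{KR}, working with Yangians, predicted how such modules split over $\bu_q(\fg)$; the combinatorics of their fermionic formula was worked out in \cite{Kl}, \cite{HKOTY}. For the classical algebras the prediction for $V_q(i,m)$ was proved by Chari \cite[Theorem 2]{C}. We give a short and direct proof of her theorem.

The theorem says that
\[
V_q(i,m)\cong\bigoplus_{\mu\in P(i,m)}\vf(\mu)
\]
as $\bu_q(\fg)$-modules, where $\vf(\mu)$ is irreducible of highest weight $\mu$. If $\alpha_i$ has coefficient one in the highest root, then $P(i,m)=\{m\lambda_i\}$. Otherwise $P(i,m)$ consists of the diagrams obtained from the rectangle $m\lambda_i$ by removing dominoes, vertical ones in the orthogonal case and horizontal ones in the symplectic case.

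In \cite{C} the multiplicities are bounded above by constructing an integral form and studying its limit at $q=1$. They are bounded below by an induction on $m$ and on the rank, which needs the decompositions for small $m$ and Kashiwara's cyclicity theorem for tensor products \cite{K2}. The corresponding modules for current algebras were later treated directly in \cite{CM}, \cite{FL}. A second route, valid for all $\fg$, combines the $T$-system for $q$-characters, proved by Nakajima \cite{N} and Hernandez \cite{H}, with the solution of the $Q$-system in \cite{HKOTY}.

Our proof stays inside the one module $V=V_q(i,m)$ and its dual. It uses no classical limit of $V$, no tensor products or $q$-characters, and no induction on $m$ or on the rank. When $\alpha_i$ has coefficient two, the highest weight vector generates an irreducible module $M$ for the finite type subalgebra on the nodes $0,1,\dots,i-1$. We observe that an operator on $M$ which obeys the same Serre relations as $E_i$ is determined by its values on two vectors. Applied to $E_i$, this shows that $V$ is obtained from $M$ by the lowering operators of $\bu_q(\fg)$, which is the upper bound. Applied to $F_iE_i$, it gives
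\begin{equation}\label{intro}
(u,F_iE_iu)=\frac{[m-\mu(h_i)]_i}{q_i^m+q_i^{-m}}\,(u,u)\qquad (u\in M_\mu)
\end{equation}
for the contravariant form. For dominant $\mu$ the coefficient vanishes at $q=0$. It is then too small for a vector killed by the other $E_j$ $(j\neq 0)$ to lie in the summands of highest weight greater than $\mu$, which is the lower bound.

The idea of detecting summands by norms at $q=0$ is due to Kang, Kashiwara, Misra, Miwa, Nakashima and Nakayashiki \cite[Propositions 2.6.1, 2.6.2]{KMN}. The work closest to ours is that of Okado \cite{O} and Okado--Schilling \cite{OS} (see also \cite{BS}), who apply this criterion to construct crystal bases. They take the upper bound from the known characters, obtain the form from the fusion construction, and compute the norms of explicit vectors type by type. The identity \eqref{intro} replaces those computations here. Paths from an extremal element to the classical highest weight elements of the crystal were given in \cite[Section 5]{FSS}, and our Proposition \ref{span} is a quantum analogue of a spanning statement for the loop algebra in \cite{C}.

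Section 2 contains the facts about $\fg$ that we need, and Section 3 the proof. About $\bu_q(\hat\fg)$ we assume only its two presentations and the highest weight theory needed to define $V$. The other results we quote concern finite type, the main ones being Littlewood's identities and the crystal basis of $\vf(\lambda)$. In Section 4 we check that the same proof covers the nodes of the exceptional algebras considered in \cite{C}.

\section{The classical case}

Let $\fg$ be of type $A_n$, $B_n$, $C_n$ or $D_n$, with Cartan subalgebra $\fh$ and Weyl group $W$. The simple roots $\alpha_j$, coroots $h_j$ and fundamental weights $\lambda_j$ $(j\in I=\{1,\dots,n\})$, and the coordinates $\ep_j$, are those of \cite{Bo}. We write $P^+$ for the set of dominant weights, $\le$ for the dominance order, and $h_\beta$, $s_\beta$ for the coroot and the reflection of a root $\beta$. Let $\theta$ be the highest root, and put
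\[
\hat I=I\cup\{0\},\quad \alpha_0=-\theta,\quad h_0=-h_\theta,\quad \lambda_0=0,\quad a_{jk}=\alpha_k(h_j).
\]
Fix $i\in I$ and $m\ge1$; for $m=0$ the module is trivial and there is nothing to prove. Let $W_i\subset W$ be the stabilizer of $\lambda_i$.

\begin{defn}
If $\alpha_i$ has coefficient one in $\theta$, set $P(i,m)=\{m\lambda_i\}$. Otherwise the coefficient is two, and $P(i,m)$ consists of the following weights, where the $k_j$ $(j\ge0)$ are non-negative integers.
\begin{enumerate}
\item[(i)] For $B_n$ with $2\le i\le n-1$, and $D_n$ with $2\le i\le n-2$:
\[
k_i\lambda_i+k_{i-2}\lambda_{i-2}+\cdots,\qquad k_i+k_{i-2}+\cdots=m.
\]
\item[(ii)] For $B_n$ with $i=n$:
\[
k_n\lambda_n+k_{n-2}\lambda_{n-2}+\cdots,\qquad k_n+2(k_{n-2}+k_{n-4}+\cdots)=m.
\]
\item[(iii)] For $C_n$ with $1\le i\le n-1$:
\[
k_i\lambda_i+2(k_{i-1}\lambda_{i-1}+\cdots+k_0\lambda_0),\qquad k_i+2(k_{i-1}+\cdots+k_0)=m.
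\]
\end{enumerate}
\end{defn}

If the coefficient is one, then $\theta\in W_i\alpha_i$, as one sees at once in coordinates. For the rest of this section we assume that it is two, and set
\[
J=\{0,1,\dots,i-1\},\qquad \gamma=\ep_1+\ep_i.
\]
In the extended Dynkin diagram, $i$ is the only node outside $J$ adjacent to $J$, and $a_{ji}\in\{0,-1\}$ for $j\in J$. If $0,j_1,\dots,j_r,i$ is the path from $0$ to $i$, then
\begin{equation}\label{path}
-\gamma=\alpha_0+\alpha_{j_1}+\cdots+\alpha_{j_r}.
\end{equation}
Let $\fk\supset\fl\supset\fh$ be the reductive subalgebras of $\fg$ whose simple roots are the $\alpha_j$ with $j\in J$ and $j\in J\setminus\{0\}$ respectively. Highest and lowest weights for $\fk$ and $\fl$ refer to these simple roots. Up to central summands, $\fl=\mathfrak{gl}_i$, while $\fk=\mathfrak{sp}_{2i}$ in type $C$ and $\fk=\mathfrak{so}_{2i}$ in types $B$ and $D$. Note that $\gamma$ is a root of $\fk$.

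\begin{lem}\label{roots}\hfill
\begin{enumerate}
\item[(i)] We have $\gamma-\alpha_i\in W_i\alpha_i$, $\gamma(h_i)>0$ and $(s_\gamma\lambda_i)(h_i)=-1$.
\item[(ii)] The irreducible $\fk$-module of highest weight $-\alpha_i$ is the sum of two irreducible $\fl$-modules, of highest weights $-\alpha_i$ and $\gamma-\alpha_i$.
\end{enumerate}
\end{lem}

\begin{proof}
With $\ep_{n+1}=0$ we have $\alpha_i=\ep_i-\ep_{i+1}$ and $\gamma-\alpha_i=\ep_1+\ep_{i+1}$, and $s_\gamma$ exchanges $\ep_1$ with $-\ep_i$. This gives (i). The module in (ii) is the vector representation $\bc^i\oplus(\bc^i)^*$, with weights $\pm\ep_k+\ep_{i+1}$ $(k\le i)$.
\end{proof}

\begin{prop}\label{branch}
Let $\overline M$ be the irreducible $\fk$-module of lowest weight $m\lambda_i$, and let $\mu\in P^+$. The irreducible $\fl$-module of highest weight $\mu$ occurs once in $\overline M$ if $\mu\in P(i,m)$, and does not occur otherwise.
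\end{prop}

\begin{proof}
Let $e_j,f_j$ $(j\in J)$ be Chevalley generators of $\fk$, and put $p=m\lambda_i(h_\theta)\ge m$. The positive roots of $\fk$ which involve $\alpha_0$ give an abelian subalgebra $\fa$. The module $\overline M$ is generated by a vector of weight $m\lambda_i$, subject to being killed by all $f_j$, by the $e_j$ with $j\ne0$, and by $e_0^{p+1}$. Without the last relation we get $S(\fa)\otimes\bc_{m\lambda_i}$, in which $e_0^{p+1}$ is killed by all $f_j$. Hence, as $\fl$-modules,
\begin{equation}\label{sym}
\overline M\cong (S(\fa)/\mathcal I)\otimes\bc_{m\lambda_i},
\end{equation}
where $\mathcal I$ is the smallest $\fl$-stable ideal containing $e_0^{p+1}$.

Let $Z$ be the $\fl$-module with weights $-\ep_1,\dots,-\ep_i$. Then $\fa\cong S^2Z$ in type $C$ (resp.\ $\fa\cong\Lambda^2Z$ in types $B$, $D$). By Littlewood's identities \cite[I.5, Example 5]{M}, $S(\fa)$ is the multiplicity free sum of the Schur modules $S_\nu Z$, where $\nu$ has at most $i$ rows and all its rows (resp.\ columns) have even length. The highest weight of $S_\nu Z\otimes\bc_{m\lambda_i}$ is
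\[
\mu_\nu=m\lambda_i-\nu_1\ep_i-\nu_2\ep_{i-1}-\cdots-\nu_i\ep_1 .
\]
So each column of $\nu$ of length $c$ subtracts $\lambda_i-\lambda_{i-c}$ from $m\lambda_i$, or $2\lambda_n-\lambda_{n-c}$ if $i=n$. Therefore the $\mu_\nu$ which lie in $P^+$ are exactly the elements of $P(i,m)$, and they have $\nu_1\le m$. None of these summands is lost in $\mathcal I$. Indeed, $e_0^{p+1}$ generates the $\fl$-module $S_\kappa Z$ with $\kappa=(2p+2)$ (resp.\ $(p+1,p+1)$). By the Littlewood--Richardson rule, every $S_\nu Z\subset\mathcal I$ has $\nu_1\ge\kappa_1>m$.
\end{proof}

\section{The quantum case}

We work over $\bq(q)$, ordered by declaring $f>0$ if $f$ is positive for all small real $q>0$. Let $d_j$ $(j\in\hat I)$ be coprime positive integers making $(d_ja_{jk})$ symmetric, and put $q_j=q^{d_j}$ and $[r]_j=(q_j^r-q_j^{-r})/(q_j-q_j^{-1})$. Let $\bu_q$ be the quantum loop algebra of $\fg$, with its usual generators $E_j,F_j,K_j^{\pm1}$ $(j\in\hat I)$. In particular
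\[
K_jE_kK_j^{-1}=q_j^{a_{jk}}E_k,\qquad [E_j,F_k]=\delta_{jk}\frac{K_j-K_j^{-1}}{q_j-q_j^{-1}},
\]
and the quantum Serre relations hold. Let $\uf$ be generated by the $E_j,F_j,K_j^{\pm1}$ with $j\in I$, and $\bu^-$ by the $F_j$ with $j\in I$. Let $\rho$ be the anti-involution of $\bu_q$ given by
\[
\rho(K_j)=K_j,\qquad \rho(E_j)=q_jF_jK_j^{-1},\qquad \rho(F_j)=q_j^{-1}K_jE_j .
\]
It fixes each $F_jE_j$.

All modules $V$ are finite-dimensional and of type 1, so $K_j$ acts on the weight space $V_\mu$ by $q_j^{\mu(h_j)}$. Over a quantized enveloping algebra of finite type they are completely reducible, and the irreducible ones have the same characters and the same presentations as in the classical case \cite[Chapter 5]{J}. The multiplicity $m_\mu(V)$ of the irreducible $\uf$-module $\vf(\mu)$ in $V$ is the dimension of the $\mu$-weight space of $V/\sum_{j\in I}F_jV$.

We recall a result of Kashiwara \cite[Theorem 2, Sections 2.5 and 5.1]{K1}. Let $A\subset\bq(q)$ be the ring of functions regular at $q=0$. The operators $\tilde e_j$ and $\tilde f_j$ send a non-zero vector $F_j^{(r)}y$, where $y$ is a weight vector with $E_jy=0$, to $F_j^{(r-1)}y$ and $F_j^{(r+1)}y$. Here $F_j^{(r)}$ is the divided power, and $F_j^{(-1)}=0$.

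\begin{prop}\label{crystal}
Let $v_\lambda$ be a highest weight vector of $\vf(\lambda)$. There is a unique bilinear form on $\vf(\lambda)$ with $(v_\lambda,v_\lambda)=1$ and $(Xx,y)=(x,\rho(X)y)$ for $X\in\uf$, and it is symmetric. There are an $A$-lattice $L$, graded by weight and stable under $\tilde e_j,\tilde f_j$ $(j\in I)$, and a basis $B$ of $L/qL$ consisting of weight vectors, such that:
\begin{enumerate}
\item[(i)] $(L,L)\subset A$, and $B$ is orthonormal for the form at $q=0$;
\item[(ii)] if $b\in B$ and $\tilde e_jb\ne0$, then $\tilde f_j\tilde e_jb=b$;
\item[(iii)] if $b\in B$ does not have weight $\lambda$, then $\tilde e_jb\ne0$ for some $j\in I$.\hfill\qedsymbol
\end{enumerate}
\end{prop}

By (i) this form, which we call the standard form, is positive definite. Set
\[
\Omega=\sum_{j\in I}F_jE_j .
\]

\begin{cor}\label{gap}
If $x\in\vf(\lambda)_\mu$ and $\mu\ne\lambda$, then $(x,\Omega x)\ge\frac12(x,x)$.
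\end{cor}

\begin{proof}
The operator $F_jE_j$ is self-adjoint and diagonalizable. Its non-zero eigenvalues have the form $[r]_j[s]_j$ with $r,s\ge1$, so they are at least $1$. The projection onto the sum of the corresponding eigenspaces is $\tilde f_j\tilde e_j$. Hence $(x,\Omega x)\ge\sum_j(x,\tilde f_j\tilde e_jx)$. We may assume that $x\in L$ has non-zero image $\sum_b c_bb$ in $L/qL$. At $q=0$, $(x,x)$ takes the value $\sum_b c_b^2>0$, and $\sum_j(x,\tilde f_j\tilde e_jx)$ takes the value $\sum_b c_b^2\,\#\{j:\tilde e_jb\ne0\}\ge\sum_b c_b^2$.
\end{proof}

To define $V_q(i,m)$ we need the Drinfeld generators $\bx^\pm_{j,k}$, $\bh_{j,k}$, $\psi^\pm_{j,k}$ $(j\in I)$ of $\bu_q$, where $\bx^+_{j,0}=E_j$ and $\bx^-_{j,0}=F_j$; see \cite{D}, \cite{Be}. Writing $\phi_{j,k}=(\psi^+_{j,k}-\psi^-_{j,k})/(q_j-q_j^{-1})$, we have
\begin{equation}\label{drinfeld}
[\bx^+_{j,r},\bx^-_{l,k}]=\delta_{jl}\,\phi_{j,r+k},\qquad [\bh_{j,\pm1},\bx^-_{j,k}]=-[2]_j\,\bx^-_{j,k\pm1}.
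\end{equation}
For $z\in\bq(q)^\times$, let $\tau_z$ be the automorphism which fixes $\uf$ and multiplies $E_0$ by $z$ and $F_0$ by $z^{-1}$. It multiplies $\bx^\pm_{j,k}$ and $\phi_{j,k}$ by $z^k$.

Let $(\pi_j)_{j\in I}$ be polynomials with constant term $1$. By \cite{CP} there is a unique irreducible $\bu_q$-module with a vector $v\ne0$ which is killed by all $\bx^+_{j,k}$ and on which $\sum_k\psi^\pm_{j,k}u^k$ acts by the expansion of $q_j^{\deg\pi_j}\pi_j(q_j^{-2}u)/\pi_j(u)$ in powers of $u^{\pm1}$. It is spanned by the monomials in the $\bx^-_{j,k}$ applied to $v$, and only the multiples of $v$ are killed by all $\bx^+_{j,k}$. Its endomorphisms are scalars, so it remains irreducible over $\bc(q)$ and our choice of field loses nothing.

The module $V=V_q(i,m)$ is the one given by
\[
\pi_i(u)=(1-u)(1-q_i^{-2}u)\cdots(1-q_i^{-2m+2}u),\qquad \pi_j(u)=1\quad(j\ne i).
\]
Equivalently, $v$ has weight $m\lambda_i$ and
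\begin{equation}\label{hw}
\phi_{j,k}v=\delta_{ij}[m]_i\,v\qquad(j\in I,\ k\in\bz).
\end{equation}
Replacing $u$ by $zu$ twists $V$ by $\tau_z$ and does not change its restriction to $\uf$. We can now state the main theorem.

\begin{thm}[Chari]\label{main}
Let $\fg$ be of type $A$, $B$, $C$ or $D$ and let $\mu\in P^+$. Then $m_\mu(V_q(i,m))=1$ if $\mu\in P(i,m)$, and $m_\mu(V_q(i,m))=0$ otherwise.
\end{thm}

We begin the proof with two well-known lemmas, valid for every $\fg$. The first is the only place where the Drinfeld generators are used.

\begin{lem}\label{basic}\hfill
\begin{enumerate}
\item[(i)] If $\beta\in W_i\alpha_i$, then $V_{m\lambda_i-\beta}\subset\bu^-v$.
\item[(ii)] There are $z\ne0$ and a bilinear form on $V$ such that $(v,v)=1$ and $(\tau_z(X)x,y)=(x,\rho(X)y)$ for all $X\in\bu_q$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{drinfeld} and \eqref{hw}, the vector $(\bx^-_{i,k}-\bx^-_{i,0})v$ is killed by all $\bx^+_{j,r}$, so it is zero. Thus $V_{m\lambda_i-\alpha_i}$ is the line spanned by $F_iv$, and $m\lambda_i-\alpha_i$ is not a weight of the $\uf$-module $V/\bu^-v$. Nor are its $W$-conjugates, which proves (i).

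Let $\bu_q$ act on $V^*$ through $\rho$. This module is irreducible and has the same character as $V$. Let $v^*$ span its weight space of weight $m\lambda_i$. For $j\ne i$ we have $\bx^-_{j,k}v^*=0$, because $m\lambda_i-\alpha_j$ is conjugate to $m\lambda_i+\alpha_j$. The elements $\bh_{i,\pm1}$ act by scalars on the lines $V^*_{m\lambda_i}$ and $V^*_{m\lambda_i-\alpha_i}$, so \eqref{drinfeld} gives $\bx^-_{i,k}v^*=z^kF_iv^*$ for some $z\ne0$ and all $k$. Applying $E_j$, we get $\phi_{j,k}v^*=\delta_{ij}z^k[m]_iv^*$. Hence the twist of $V$ by $\tau_z$ is isomorphic to $V^*$, and a suitably scaled isomorphism is the form in (ii).
\end{proof}

The second lemma is a special case of results in \cite{CG}, \cite{Bw}.

\begin{lem}\label{borel}
If $N\ne0$ is a $\uf$-submodule of $V$ and $E_0N\subset N$, then $N=V$.
\end{lem}

\begin{proof}
Let $N[k]$ be the sum of the $N_\mu$ with $\mu(h_0)=k$. For $k\ge0$ the map $E_0^k:N[-k]\to N[k]$ is injective by $\mathfrak{sl}_2$-theory. It is bijective because the character of $N$ is $s_\theta$-invariant. So for $x\in N[-k]$ there is $y\in N[-k-2]$ with $E_0^{k+1}(x-E_0y)=0$, which means that $F_0(x-E_0y)=0$. By descending induction on $k$, $N$ is spanned by the vectors $E_0^rx$ with $x\in N$ and $F_0x=0$. Hence $F_0N\subset N$, and $N$ is a $\bu_q$-submodule.
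\end{proof}

Suppose that $\alpha_i$ has coefficient one in $\theta$. Then $\theta\in W_i\alpha_i$, so $E_0v\in\bu^-v$ by Lemma \ref{basic}(i). As $E_0$ commutes with $\bu^-$, Lemma \ref{borel} gives $V=\bu^-v\cong\vf(m\lambda_i)$, and the theorem is proved in this case.

From now on the coefficient is two. Let $\bu_J^+$ and $\bu_J^-$ be generated by the $E_j$ and by the $F_j$ with $j\in J$. Together with all the $K_j^{\pm1}$ they generate the quantized enveloping algebra $\bu_J$ of $\fk$. Set
\[
M=\bu_J^+v,\qquad v'=E_{j_r}\cdots E_{j_1}E_0v,
\]
with $j_1,\dots,j_r$ as in \eqref{path}. We have $F_jv=0$ for $j\in J$, since $m\lambda_i-\alpha_j$ is not a weight of $V$. So $M$ is the irreducible $\bu_J$-module of lowest weight $m\lambda_i$, and Proposition \ref{branch} describes its restriction to $\bu_q(\fl)$. If $j\notin J\cup\{i\}$, then $E_j$ commutes with $\bu_J^+$ and hence kills $M$. Finally, $M_{m\lambda_i-\gamma}$ is spanned by $v'$: in any other ordering of $E_0,E_{j_1},\dots,E_{j_r}$, some $E_j$ with $j\ne0$ commutes with all the factors to its right, and so the product kills $v$.

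Let $Y$ be a $\bu_J^+$-module. We call a linear map $T:M\to Y$ a \emph{Serre map} if, for all $j\in J$,
\begin{align*}
TE_j&=E_jT&&\text{if } a_{ji}=0,\\
TE_j^2&=[2]_jE_jTE_j-E_j^2T&&\text{if } a_{ji}=-1.
\end{align*}
The map $E_i:M\to V$ is a Serre map. So are $K_i^{\pm1}:M\to M$, because $K_iE_j=q_j^{a_{ji}}E_jK_i$. Both halves of the theorem come from the following observation.

\begin{lem}\label{key}
A Serre map which kills $v$ and $v'$ is zero.
\end{lem}

\begin{proof}
Put $n_j=1-a_{ji}$. The quotient $\bu_J^-/\sum_{j\in J}\bu_J^-F_j^{n_j}$ is the irreducible $\bu_J$-module of highest weight $-\alpha_i$. By Lemma \ref{roots}(ii) it is spanned, modulo the images of the $F_j$ with $j\in J\setminus\{0\}$, by $1$ and by one element of $\bu_J^-$ of weight $\gamma$. Applying the anti-isomorphism $\bu_J^-\to\bu_J^+$, $F_j\mapsto E_j$, we get
\[
\bu_J^+=\bq(q)+\bq(q)X+\sum_{j\in J}E_j^{n_j}\bu_J^++\sum_{j\in J\setminus\{0\}}\bu_J^+E_j
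\]
for some $X$ of weight $-\gamma$. The last sum kills $v$, and so
\[
M=\bq(q)v+\bq(q)v'+\sum_{j\in J}E_j^{n_j}M .
\]
Grade $M$ by the number of factors $E_j$ applied to $v$. If a Serre map vanishes in degrees less than $d$, its defining relations show that it kills every vector $E_j^{n_j}y$ of degree $d$. The lemma follows by induction on $d$.
\end{proof}

\begin{prop}\label{span}
We have $V=\bu^-M$.
\end{prop}

\begin{proof}
Let $N=\bu^-M$. Commuting $E_j$ past $\bu^-$, we see that $E_jN\subset N$ as soon as $E_jM\subset N$. This holds for all $j\in\hat I\setminus\{i\}$. In particular $V/N$ is a $\bu_J^+$-module, and $E_i:M\to V/N$ is a Serre map. It kills $v$. The vector $E_iv'$ has weight $m\lambda_i-(\gamma-\alpha_i)$, so it lies in $\bu^-v\subset N$ by Lemmas \ref{roots}(i) and \ref{basic}(i). By Lemma \ref{key} we get $E_iM\subset N$. Thus $N$ is stable under $\uf$ and $E_0$, and Lemma \ref{borel} applies.
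\end{proof}

Fix a form as in Lemma \ref{basic}(ii). Then $M^\perp=\{y\in V:(M,y)=0\}$ is a $\bu_J$-submodule not containing $v$. Since $M$ is irreducible, $V=M\oplus M^\perp$. The projection $\pr:V\to M$ commutes with $\bu_J$, and $(u,y)=(u,\pr y)$ for $u\in M$.

\begin{prop}\label{scalar}
For every weight $\mu$ and every $u\in M_\mu$,
\[
\pr(F_iE_iu)=\frac{[m-\mu(h_i)]_i}{q_i^m+q_i^{-m}}\;u .
\]
\end{prop}

\begin{proof}
The map $T=\pr F_iE_i:M\to M$ is a Serre map, because $\pr$ and $F_i$ commute with $\bu_J^+$. It preserves weights, so it multiplies $v$ and $v'$ by scalars. Now $K_i$ multiplies these vectors by $q_i^m$ and $q_i^{m-\gamma(h_i)}$, and $\gamma(h_i)\ne0$. Hence there are scalars $a,b$ such that $T-aK_i-bK_i^{-1}$ kills both. By Lemma \ref{key}, $T=aK_i+bK_i^{-1}$. Since $Tv=0$, it follows that $T$ acts on $M_\mu$ by $c\,[m-\mu(h_i)]_i$, where $c$ does not depend on $\mu$.

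To find $c$, take $\mu=s_\gamma(m\lambda_i)$. This is a weight of $M$, and $\mu(h_i)=-m$ by Lemma \ref{roots}(i). Then $\mu-\alpha_i$ is longer than $m\lambda_i$, so it is not a weight of $V$. For $u\in M_\mu$ we therefore have $F_iE_iu=-[E_i,F_i]u=[m]_iu$. Thus $c=[m]_i/[2m]_i=1/(q_i^m+q_i^{-m})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{span}, the natural map
\[
M\Big/\sum_{j\in J\setminus\{0\}}F_jM\longrightarrow V\Big/\sum_{j\in I}F_jV
\]
is surjective. Hence, by Proposition \ref{branch}, $m_\mu(V)\le1$ for all $\mu\in P^+$, and $m_\mu(V)=0$ unless $\mu\in P(i,m)$. By Schur's lemma the irreducible $\uf$-summands of $V$ are then mutually orthogonal, and the form of $V$ restricts on each to a multiple of the standard form.

We prove, by descending induction on $\mu\in P(i,m)$, that $\vf(\mu)$ occurs and that the multiple is positive. This is clear for $\mu=m\lambda_i$. For any other $\mu\in P(i,m)$ we have $0\le\mu(h_i)<m$. The scalar
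\[
\varepsilon=\frac{[m-\mu(h_i)]_i}{q_i^m+q_i^{-m}}=q_i^{\mu(h_i)+1}+\text{higher powers of }q
\]
therefore satisfies $0<\varepsilon<\frac12$.

By Proposition \ref{branch} there is a non-zero $u\in M_\mu$ with $E_ju=0$ for all $j\in J\setminus\{0\}$, and hence for all $j\in I\setminus\{i\}$. So $\Omega u=F_iE_iu$, and Proposition \ref{scalar} gives $\pr(\Omega u)=\varepsilon u$. Write $u=u_0+u_1$, where $u_0\in V_\mu$ is killed by all $E_j$ $(j\in I)$ and $u_1\in V_\mu$ lies in the sum of the summands $\vf(\lambda)$ with $\lambda>\mu$. Since $\Omega u_1=\Omega u\ne0$, we have $u_1\ne0$. The induction hypothesis and Corollary \ref{gap} now give $(u_1,u_1)>0$ and
\[
\varepsilon(u_0,u_0)+\varepsilon(u_1,u_1)=\varepsilon(u,u)=(u,\Omega u)=(u_1,\Omega u_1)\ge\tfrac12(u_1,u_1).
\]
It follows that $(u_0,u_0)>0$. Thus $u_0$ generates a summand $\vf(\mu)$ on which the form is positive definite.
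\end{proof}

\section{The exceptional algebras}

Let $\fg$ now be exceptional, with nodes numbered as in \cite{Bo}, and suppose that $\alpha_i$ has coefficient at most two in $\theta$. If the coefficient is one, set $P(i,m)=\{m\lambda_i\}$. If it is two, let $J$ be the connected component of $0$ in $\hat I\setminus\{i\}$, and define $P(i,m)$ by the following table, in which $r,s\ge0$ are integers. The weight $\beta$ is the lowest root in which $\alpha_i$ has coefficient two.
\[
\begin{array}{l|c|c|ll}
(\fg,i)&J&\beta&P(i,m)&\\ \hline
(E_6,2),\ (E_7,1),\ (E_8,8)&A_1&\lambda_i&r\lambda_i,&r\le m\\
(F_4,1),\ (G_2,2)&A_1&\lambda_i&r\lambda_i,&r\le m\\
(E_6,3)&A_5&\lambda_3-\lambda_6&r\lambda_3+s\lambda_6,&r+s=m\\
(E_6,5)&A_5&\lambda_5-\lambda_1&r\lambda_5+s\lambda_1,&r+s=m\\
(E_7,2)&A_7&\lambda_2-\lambda_7&r\lambda_2+s\lambda_7,&r+s=m\\
(E_7,6)&D_6&\lambda_6-\lambda_1&r\lambda_6+s\lambda_1,&r+s\le m\\
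(E_8,1)&D_8&\lambda_1-\lambda_8&r\lambda_1+s\lambda_8,&r+s\le m\\
(F_4,4)&B_4&2\lambda_4-\lambda_1&(m-2r)\lambda_4+s\lambda_1,&s\le r\le m/2
\end{array}
\]
These are the nodes for which decompositions are listed in the last section of \cite{C}.

\begin{thm}
The conclusion of Theorem \ref{main} holds for these pairs $(\fg,i)$.
\end{thm}

\begin{proof}
Two roots of the same length in which $\alpha_i$ has coefficient one are conjugate under $W_i$ \cite[Lemma 1]{ABS}. If $\alpha_i$ has coefficient one in $\theta$, this gives $\theta\in W_i\alpha_i$, and we conclude as before. Otherwise define $\gamma$ by \eqref{path}, and $\fk$, $\fl$, $\fa$, $p$ as in Section 2. Again $i$ is the only node outside $J$ adjacent to $J$, we have $a_{ji}\in\{0,-1\}$ for $j\in J$, and $\mu(h_i)<m$ for $\mu\in P(i,m)\setminus\{m\lambda_i\}$. So Section 3 applies unchanged once Lemma \ref{roots} and Proposition \ref{branch} are checked.

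In each case $\gamma$ is a root of $\fk$ of the same length as $\alpha_i$, with $\gamma(h_i)=1$ and $\lambda_i(h_\gamma)=2$. Together with the fact just quoted, this gives Lemma \ref{roots}(i). The module in Lemma \ref{roots}(ii) is the middle exterior power of the vector representation if $J$ is of type $A$, and a spin or half-spin module otherwise. It therefore has two $\fl$-constituents. Their highest weights are $-\alpha_i$ and $s_\gamma(-\alpha_i)=\gamma-\alpha_i$, since these weights are extremal and, by \eqref{path}, dominant for $\fl$.

The isomorphism \eqref{sym} still holds, and $\fa$ is the vector representation of $\fl$, with highest weight $-\beta$ and lowest weight $-\theta$. If $J$ is of type $A$, then $S^k(\fa)$ is irreducible of highest weight $-k\beta$; put $t=0$ in this case. Otherwise, by the decomposition into spherical harmonics, $S(\fa)$ has one constituent of highest weight $-k\beta-t(\beta+\theta)$ in degree $k+2t$ for each $k,t\ge0$. The weight $m\lambda_i-k\beta-t(\beta+\theta)$ lies in $P^+$ exactly when $(k+t)\beta(h_i)\le m$, and these weights form $P(i,m)$. Since $p=2m/\beta(h_i)$, they occur in degrees at most $p$, where $\mathcal I$ is zero. This proves Proposition \ref{branch} in the present setting.
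\end{proof}

\end{document}
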